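\documentclass[11pt]{amsart}
\usepackage{mathptmx}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\neigh}{ne}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ci}{\perp\!\!\!\perp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rek}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Infinite Gaussian Graphical Models]{The Exact Eigenvalue Condition for Infinite Gaussian Graphical Models}
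\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For infinitely many random variables, the pairwise Markov property need not imply the global one. Montague and Rajaratnam proved that it does for Gaussian processes whose covariances obey two-sided eigenvalue bounds and a decay condition. We show that the decay condition can be removed and that the eigenvalue bounds cannot be relaxed. More precisely, the Markov properties are equivalent for all stationary Gaussian fields with a given limiting eigenvalue distribution if and only if that distribution has compact support in $(0,\infty)$. The counterexamples exist however light its tails are. We also characterize the Gaussian processes for which the equivalence survives every additional noisy observation. Finally, we prove that stationary Gaussian Markov fields of finite range with a spectral density are globally Markov in dimensions at most three, with no eigenvalue bounds, and that the decorrelation property behind this result can fail from dimension four on.
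\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
A graph $\mathcal G$ on a countable set $V$ can describe the conditional independences of a family $X=(X_v)_{v\in V}$ in three ways, called the pairwise, local and global Markov properties:
\begin{itemize}
\item (P) $X_i\ci X_j\mid X_{V\setminus\{i,j\}}$ for all distinct non-adjacent $i,j$.
\item (L) $X_i\ci X_{V\setminus(\{i\}\cup\neigh(i))}\mid X_{\neigh(i)}$ for all $i$.
\item (G) $X_A\ci X_B\mid X_S$ for all disjoint $A,B,S$ such that every path from $A$ to $B$ meets $S$.
\end{itemize}
Here $X_A=(X_v)_{v\in A}$, and $\neigh(i)$ is the set of neighbors of $i$. One always has (G) $\Rightarrow$ (L) $\Rightarrow$ (P). For finite $V$, Pearl and Paz \cite{PP} proved the converse under the intersection property, which every nonsingular Gaussian vector enjoys.

Montague and Rajaratnam \cite{MR} extended this theorem to infinite $V$ by means of a general intersection property (P5*). Their main Gaussian result \cite[Theorem 2.5]{MR} establishes (P5*) under two hypotheses. The first concerns the covariance matrices $\Sigma_A$ of the finite subfamilies:
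\begin{equation}\tag{E}\label{E}
\text{there are } 0<c\le C<\infty \text{ such that all eigenvalues of all } \Sigma_A \text{ lie in } [c,C].
\end{equation}
The second is a decay condition. It requires $\sum_k|\cov(X_i,X_k)|k^{\epsilon}<\infty$ for some $\epsilon>0$, and similar bounds for iterated matrix products of a majorant of the covariance. In this paper we remove the second hypothesis, and prove that the first is the weakest possible hypothesis on the eigenvalue distribution, even for stationary sequences.

We know of no earlier weakening of the hypotheses of \cite[Theorem 2.5]{MR}. Waghmare and Panaretos \cite{WP} express (G) for a Gaussian process and a given graph as a reproducing kernel identity, one for each separation. In statistical mechanics the global Markov property has been proved under weak coupling or monotonicity assumptions \cite{AHO,Gol}, and it can fail for extremal Gibbs states \cite{Kes,Isr}.

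Our problem turns out to be tied to hereditary completeness of systems of vectors. Complete and minimal systems of nonharmonic exponentials that are not hereditarily complete were found by Baranov, Belov and Borichev \cite{BBB}, and in spaces with power weights by Semenov \cite{Sem}. Our counterexamples require the frequencies to be the integers, the weight to have a prescribed distribution, and the Fourier coefficients of its reciprocal to vanish on a suitable difference set.

We first treat arbitrary random variables (Section \ref{sec:gen}) and Gaussian processes (Section \ref{sec:gauss}). These arguments are short. The main work is the proof of optimality in Section \ref{sec:sharp}. Section \ref{sec:finite} deals with fields of finite range. Two auxiliary lemmas and the details of one example are deferred to the Appendix.

\subsection{Motivation}
There are three reasons to look for the exact hypothesis.
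\begin{enumerate}
\item Eigenvalue bounds are a standard assumption in high-dimensional covariance estimation. It is useful to know that they alone justify reading separations off the graph of the precision matrix.
\item One might hope to replace \eqref{E} by a moment condition that tolerates a very small proportion of extreme eigenvalues. We show that no such condition exists.
\item Long-memory sequences and massless lattice fields violate \eqref{E}. They call for a criterion that uses more than the eigenvalues.
\end{enumerate}

\section{Summary of Main Results}

Let $\F_A$ be the $\sigma$-algebra generated by $X_A$ and the null sets. The first three properties below are those of \cite{MR}.

\begin{defi}
We consider the following properties of $X$.
\begin{itemize}
\item (P5*) If $A$ is partitioned into finite sets $A_k$ and $X_{A_k}\ci X_B\mid X_{S\cup(A\setminus A_k)}$ for all $k$, then $X_A\ci X_B\mid X_S$.
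\item (IIP) The same holds when $B$ is finite and the partition has two parts.
\item (DCP) For every $D\subseteq V$ we have $\bigcap_{F\text{ finite}}\F_{D\cup(V\setminus F)}=\F_D$.
\item (SIP) For every nonempty family of sets $A_\alpha\subseteq V$ we have $\bigcap_\alpha\F_{A_\alpha}=\F_{\bigcap_\alpha A_\alpha}$.
\end{itemize}
We call (SIP) the \emph{$\sigma$-algebra intersection property}. A \emph{noisy observation} of $X$ is a $\{0,1\}$-valued variable $Y$, possibly on an enlarged probability space, with $\P(Y=1\mid\F_V)=\frac14+\frac12 1_E$ for some $E\in\F_V$.
\end{defi}

\begin{thm}\label{thm:gen}
Property (SIP) implies (P5*), (IIP), (DCP), and the equivalence of (P), (L) and (G) for every graph. Moreover, $X$ satisfies (SIP) if and only if, for every noisy observation $Y$ and every graph, (P) implies (G) for the family $(X,Y)$.
\end{thm}

All Gaussian variables in this paper are centered, and each $X_v$ has positive variance. Let $H_A$ be the closed linear span of $X_A$ in $L^2(\P)$, and let $H=H_V$. The family is \emph{minimal} if there are $X_v^*\in H$ with $\langle X_i,X_j^*\rangle=\delta_{ij}$. It is \emph{hereditarily complete} if, in addition,
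\begin{equation}\label{eq:HC}
H_A=\{Z\in H:\ \langle Z,X_v^*\rangle=0\text{ for all }v\notin A\}\qquad\text{for every }A\subseteq V.
\end{equation}

\begin{thm}\label{thm:gauss}
A Gaussian process satisfies (SIP) if and only if it is hereditarily complete. In particular, \eqref{E} alone implies (SIP), and hence (IIP), (DCP), (P5*) and the equivalence of the Markov properties.
\end{thm}

Let $\T=\R/2\pi\Z$. All compact groups carry their Haar probability measure. A stationary Gaussian field on $\Z^d$ has \emph{spectral density} $w$ if $\cov(X_i,X_j)=\hat w(i-j)$, where $w\ge0$ is even and integrable on $\T^d$. We call the law of the function $w$ the \emph{eigenvalue distribution} of the field. By Szeg\H{o}'s theorem it is the limit of the empirical eigenvalue distributions of $\Sigma_A$ over growing cubes $A$ (see \cite{TZ}). The following is our main result.

\begin{thm}\label{thm:main}
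Let $d\ge1$, and let $\nu$ be a probability measure on $[0,\infty)$ with finite positive mean. The following are equivalent.
\begin{enumerate}
\item The support of $\nu$ is a compact subset of $(0,\infty)$.
\item Every stationary Gaussian field on $\Z^d$ with eigenvalue distribution $\nu$ satisfies (SIP).
\item Every such field satisfies (P5*).
\item For every such field and every translation invariant graph, (P) implies (G).
\end{enumerate}
If (1) fails and $\int(x^3+x^{-3})\,d\nu<\infty$, then there is even such a field satisfying (L) but not (G).
\end{thm}

\begin{rek}
Condition (1) is \eqref{E} for stationary fields. Thus neither half of \eqref{E} can be weakened, even if the other half is kept. For instance, given any increasing $\Psi:[1,\infty)\to[0,\infty)$, there is a locally but not globally Markov stationary sequence with $w\ge1$ and $\int\Psi(w)<\infty$. There is another with $w\le1$ and $\int\Psi(1/w)<\infty$.
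\end{rek}

For graphs of finite degree one can go beyond \eqref{E}, and the dimension then matters.

\begin{thm}\label{thm:finite}
Consider the stationary Gaussian fields on $\Z^d$ that have a spectral density and satisfy (L) for some graph with finite degrees.
\begin{enumerate}
\item If $d\le3$, all of them satisfy (SIP), and hence (DCP), (P5*) and (G).
\item If $d\ge4$, some of them violate (DCP), and hence (SIP).
\end{enumerate}
\end{thm}

\begin{rek}
By Theorem \ref{thm:gen}, in case (2) the implication (P) $\Rightarrow$ (G) fails after one suitable noisy observation is added. We do not settle whether (G) can fail for such a field itself when $d\ge4$.
\end{rek}

\section{Preliminaries}

\subsection{Conditional Independence and Gaussian Spaces}
Recall that $X_A\ci X_B\mid X_S$ if and only if $\P(E\mid\F_{A\cup S})$ is $\F_S$-measurable for every $E\in\F_B$. By \cite[Theorem 2.3 and Corollary 2.4]{MR}, property (P5*) makes (P), (L) and (G) equivalent for every graph.

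We use two standard facts about a Gaussian space $H$ and a closed subspace $K$; see \cite[Chapters 2, 4 and 9]{Jan}.
\begin{itemize}
\item (F1) For $Z\in H$, the variable $\E[Z\mid\sigma(K)]$ is the orthogonal projection of $Z$ onto $K$. Hence $Z$ is $\F_A$-measurable if and only if $Z\in H_A$. Also, $X_A\ci X_B\mid X_S$ if and only if the projections of $H_A$ and $H_B$ onto $H_S^\perp$ are orthogonal.
\item (F2) The Wiener--It\^o isomorphism from $L^2(\sigma(H))$ onto the sum $\bigoplus_{n\ge0}H^{\odot n}$ of symmetric tensor powers maps $L^2(\sigma(K))$ onto $\bigoplus_{n\ge0}K^{\odot n}$.
\end{itemize}

\subsection{Stationary Fields}
Put $e_n(\theta)=e^{in\cdot\theta}$ and $\spec f=\{n:\hat f(n)\ne0\}$. For a field with spectral density $w$, we complexify $H$ and identify it with $L^2(w)$ by $X_n\leftrightarrow e_n$. If $u=1/w$ is integrable, then $L^2(w)$ and $L^2(u)$ embed continuously in $L^1$, by the Cauchy--Schwarz inequality. The next lemma is the duality of classical interpolation theory.

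\begin{lem}\label{lem:dual}
Suppose that $u=1/w$ is integrable. Then $X$ is minimal, with $X_n^*=ue_n$, and
\begin{equation}\label{eq:perp}
H_S^\perp=\{ug:\ g\in L^2(u),\ \spec g\cap S=\emptyset\}.
\end{equation}
It is hereditarily complete if and only if
\begin{equation}\label{eq:pars}
\int f\bar g=0\quad\text{whenever } f\in L^2(w) \text{ and } g\in L^2(u) \text{ have disjoint spectra.}
\end{equation}
If \eqref{eq:pars} fails, then so does (DCP).
\end{lem}

\begin{proof}
The map $g\mapsto ug$ is unitary from $L^2(u)$ onto $L^2(w)$, and $\langle f,ug\rangle=\int f\bar g$. This gives \eqref{eq:perp} and $\langle f,ue_n\rangle=\hat f(n)$. So \eqref{eq:HC} says that every $f$ with $\spec f\subseteq A$ is orthogonal to $H_A^\perp$, which is \eqref{eq:pars}.

If $f,g$ violate \eqref{eq:pars}, put $D=\spec f$. Then $f\notin H_D$. For finite $F$, however, $H_{D\cup(V\setminus F)}^\perp$ is spanned by the $X_n^*$ with $n\in F\setminus D$, so $f\in H_{D\cup(V\setminus F)}$. By (F1), this contradicts (DCP).
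\end{proof}

\section{Markov Properties and Intersections of $\sigma$-Algebras}\label{sec:gen}

The use of $\sigma$-algebra intersections to obtain the finite intersection property is well known; see \cite{Daw}. The same argument handles infinitely many parts.

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Assume (SIP) and the hypothesis of (P5*). For $E\in\F_B$, the variable $\P(E\mid\F_{A\cup S})$ is $\F_{S\cup(A\setminus A_k)}$-measurable for every $k$. These index sets intersect in $S$, so it is $\F_S$-measurable. This proves (P5*), and with it (IIP) and the equivalence of the Markov properties. Property (DCP) is a special case of (SIP).

Let $Y$ be a noisy observation, indexed by a new vertex $y$. Property (SIP) depends only on the null sets of the joint law, so in verifying it for $(X,Y)$ we may take $Y$ to be an independent fair coin. An event then has two sections $E_0,E_1\in\F_V$. For $A\subseteq V$, it lies in $\F_{A\cup\{y\}}$ exactly when $E_0,E_1\in\F_A$, and in $\F_A$ exactly when also $E_0=E_1$ almost surely. Hence $(X,Y)$ inherits (SIP), and (P) implies (G) for it.

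Conversely, let $E\in\bigcap_\alpha\F_{A_\alpha}$, let $Y$ be the corresponding noisy observation, and put $D=\bigcap_\alpha A_\alpha$. Take the complete graph on $V$ and join $y$ to the vertices of $D$. For $j\in V\setminus D$ we have $E\in\F_{V\setminus\{j\}}$, so (P) holds. Then (G) gives $Y\ci X_{V\setminus D}\mid X_D$, which means that $E\in\F_D$.
\end{proof}

\section{Gaussian Processes Without Covariance Decay}\label{sec:gauss}

\subsection{The Hilbert Space Criterion}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
View a symmetric tensor of order $n\ge1$ as a Hilbert--Schmidt operator from $H^{\otimes(n-1)}$ to $H$. Its range lies in a closed subspace $K$ if and only if the tensor is fixed by the projection onto $K$ in one factor. By symmetry it is then fixed in every factor, that is, it belongs to $K^{\odot n}$. Therefore $\bigcap_\alpha K_\alpha^{\odot n}=(\bigcap_\alpha K_\alpha)^{\odot n}$. By (F2), $\bigcap_\alpha\sigma(K_\alpha)=\sigma(\bigcap_\alpha K_\alpha)$ up to null sets. Together with (F1), this shows that (SIP) is equivalent to
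\begin{equation}\label{eq:lat}
\textstyle\bigcap_\alpha H_{A_\alpha}=H_{\bigcap_\alpha A_\alpha}\qquad\text{for all families }(A_\alpha).
\end{equation}
Clearly \eqref{eq:HC} implies \eqref{eq:lat}. Conversely, \eqref{eq:lat} gives $H_{\{v\}}\cap H_{V\setminus\{v\}}=0$. Thus $X$ is minimal and $H_{V\setminus\{v\}}=(X_v^*)^\perp$. Intersecting over $v\notin A$ gives \eqref{eq:HC}.

Under \eqref{E}, the map $x\mapsto\sum_vx_vX_v$ is an isomorphism from $\ell^2(V)$ onto $H$ that carries $\ell^2(A)$ onto $H_A$. So \eqref{eq:lat} holds.
\end{proof}

\subsection{Applications and Examples}

\begin{exa}\textbf{(Non-summable covariances.)}
The density $w=1+1_{[-\pi/2,\pi/2]}$ satisfies \eqref{E}. Its covariances $\sin(\pi n/2)/(\pi n)$ are not absolutely summable, so it is covered by Theorem \ref{thm:gauss} but not by \cite[Theorem 2.5]{MR}.
\end{exa}

\begin{exa}\textbf{(Long memory.)}
Suppose that $|J|^{-2}\int_Jw\int_Jw^{-1}$ is bounded over all arcs $J\subseteq\T$. By \cite{HMW}, the Fourier series of each $f\in L^2(w)$ converges to $f$ in $L^2(w)$. Hence \eqref{eq:pars} and (SIP) hold. This applies to fractional Gaussian noise with any Hurst index $h\in(0,1)$, for which $w\asymp|\theta|^{1-2h}$. So an individual process may have (SIP) without \eqref{E}. Theorem \ref{thm:main} says that this can never be deduced from its eigenvalue distribution.
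\end{exa}

\section{Necessity of the Eigenvalue Bounds}\label{sec:sharp}

\subsection{Reduction to a Problem in Fourier Analysis}

\begin{defi}
Let $f_1,f_2,f_3$ be real integrable functions on a compact abelian group. A \emph{resonance} of $(f_1,f_2,f_3)$ is a triple of frequencies $p_i\in\spec f_i$ with $p_1+p_2+p_3=0$.
\end{defi}

Three bounded functions without a resonance satisfy $\int f_1f_2f_3=0$. The next proposition shows that this can fail for every distribution of the weight that violates \eqref{E}.

\begin{prop}\label{prop:key}
Let $\mu$ be a probability measure on $(0,\infty)$ with $\int(x+x^{-1})\,d\mu<\infty$ that is not carried by a compact subset of $(0,\infty)$. There are real even functions $a,b,u$ on $\T$ such that $u$ has law $\mu$, the functions $a,b$ belong to $L^2(u)$, the triple $(a,b,u)$ has no resonance, and $\int uab\ne0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Proposition \ref{prop:key}]
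Theorems \ref{thm:gen} and \ref{thm:gauss} give (1) $\Rightarrow$ (2) $\Rightarrow$ (3) $\Rightarrow$ (4). Suppose that (1) fails. It suffices to find counterexamples for $d=1$. For larger $d$, place independent copies of the sequence, and disjoint copies of the graph, on the lines parallel to the first axis. The spectral density is then $w(\theta_1)$.

\emph{Case 1: $\int x^{-1}d\nu=\infty$.} Let $w$ have law $\nu$ and be a nondecreasing function of $\dist(\theta,\{1,-1\})$. Then $1/w$ is not integrable on any neighborhood of $\theta=1$ or of $\theta=-1$. Let $i\ne j$, and let $f\in L^2(w)$ be orthogonal to $H_{\Z\setminus\{i,j\}}$. Then $q=fw$ is a linear combination of $e_i$ and $e_j$. It vanishes almost everywhere on $\{w=0\}$, and $\int_{\{w>0\}}|q|^2/w<\infty$. Hence $q(1)=q(-1)=0$, and $q=0$ because $\sin(i-j)\ne0$.

Thus $H_{\Z\setminus\{i,j\}}=H$, and (P) holds for the graph without edges. Property (G) would make the variables independent and $w$ constant, which is excluded.

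\emph{Case 2: $\int x^{-1}d\nu<\infty$.} Apply Proposition \ref{prop:key} to the image $\mu$ of $\nu$ under $x\mapsto1/x$, and put $w=1/u$. Join distinct $i,j$ when $\hat u(i-j)\ne0$. If $i,j$ are not adjacent, then $X_i^*,X_j^*$ form an orthogonal basis of $H_{\Z\setminus\{i,j\}}^\perp$ by Lemma \ref{lem:dual}. The projections of $X_i$ and $X_j$ onto this space are multiples of $X_i^*$ and $X_j^*$ respectively. So (P) holds.

Put $A=\spec a$, $B=\spec b$ and $S=\Z\setminus(A\cup B)$. Spectra of real functions are symmetric, so the absence of resonances gives $\hat u(i-j)=0$ for $i\in A$ and $j\in B$. Since $\hat u(0)>0$, the sets $A$ and $B$ are disjoint, and $S$ separates them.

Let $R_A$ and $R_B$ be the closures of the projections of $H_A$ and $H_B$ onto $H_S^\perp$. If (G) held, $H_S^\perp$ would be their orthogonal sum. By \eqref{eq:perp}, $ua$ is orthogonal to $H_S$ and $H_B$, so $ua\in R_A$. Likewise $ub\in R_B$. But $\langle ua,ub\rangle=\int uab\ne0$. Hence (G) fails.

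Finally, suppose that $u,w\in L^3$. The Fej\'er means of $u$ converge to $u$ in $L^3$, hence in $L^2(w)$ by H\"older's inequality. So $X_i^*\in\hat u(0)X_i+H_{\neigh(i)}$. As $X_i^*\perp H_{\Z\setminus\{i\}}$, the projection of $X_i$ onto $H_{\neigh(i)}^\perp$ is $X_i^*/\hat u(0)$, and (L) follows from (F1).
\end{proof}

Combining this with Theorem \ref{thm:gauss} and Lemma \ref{lem:dual} gives a purely analytic consequence.

\begin{cor}
Let $w_0>0$ satisfy $w_0,1/w_0\in L^1(\T)$. The system $(e_n)_{n\in\Z}$ is hereditarily complete in $L^2(w)$ for every $w$ with the same law as $w_0$ if and only if $w_0,1/w_0\in L^\infty(\T)$.
\end{cor}

The sufficiency here is the last paragraph of the proof of Theorem \ref{thm:gauss}, which does not need $w$ to be even.

To prove Proposition \ref{prop:key} we construct trigonometric polynomials $a_k,b_k,u_k$ without resonances, so that $\int u_ka_kb_k=0$. A fixed nonzero part of this integral is carried by a shrinking set $\Omega_k$ and is lost in the limit. To accommodate arbitrarily light tails, we must shrink $\Omega_k$ as fast as we please while the range of $u_k$ widens at a rate fixed in advance.

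\subsection{Templates}

\begin{defi}
A \emph{template} on a compact abelian group is a triple $(\varphi,\psi,\rho)$ of bounded real even functions of mean one whose only resonance is $(0,0,0)$.
\end{defi}

Let $(f_1,f_2,f_3)$ be bounded real even functions on a group $G$, let $E\subseteq G$ be symmetric, and let $(g_1,g_2,g_3)$ be a template on $G'$. \emph{Substituting} the template on $E$ produces the functions
\[
f_i(x)+1_E(x)f_i(x)\bigl(g_i(y)-1\bigr)\qquad\text{on }G\times G'.
\]
They equal $f_i(x)g_i(y)$ for $x\in E$ and $f_i(x)$ otherwise.

\begin{lem}\label{lem:sub}
Every resonance of the new triple has the form $((p_i,0))_{i\le3}$, where $(p_i)$ is a resonance of $(f_1,f_2,f_3)$. In particular, substituting a template into a template gives a template.
\end{lem}

\begin{proof}
If $(p,p')$ is in the spectrum of the $i$th new function, then $p'\in\spec g_i$. If moreover $p'=0$, then $p\in\spec f_i$. The second components of a resonance therefore form a resonance of the template, and so vanish. Evenness and means are unchanged.
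\end{proof}

In the next lemma, the bounds do not depend on $\eta$.

\begin{lem}\label{lem:temp}
Let $\lambda\in\{\frac14,4\}$, let $n\ge6$ be an integer, and let $\eta>0$. There are a template $(\varphi,\psi,\rho)$ on some torus $\T^r$ and a symmetric set $O\subseteq\T^r$ such that:
\begin{enumerate}
\item $|O|\le\eta$, $\rho=\lambda$ on $O$, and $\int_O\varphi^2=\int_O\psi^2=1/\lambda$;
\item $|\rho|\le n^3$ everywhere, while $\varphi\psi\rho=0$ and $|\varphi|,|\psi|\le24$ off $O$;
\item $\int_{O^c}|\rho|(\varphi^2+\psi^2)\le C_0n^{-2}$, where $C_0$ is an absolute constant.
\end{enumerate}
\end{lem}

\begin{proof}
We first work on products of finite cyclic groups. If $f,g$ are real, even, of mean one, and $\spec f\cap\spec g=\{0\}$, then every permutation of $(f,g,1)$ is a template. We use two such pairs.

For the first pair, let $p\equiv1\pmod4$ be a prime, let $\chi$ be the Legendre symbol on $\Z_p$, and put
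\[
g_\pm=\frac{1\pm\chi+\sqrt p\,1_{\{0\}}}{1+p^{-1/2}}.
\]
By Gauss's formula $\sum_x\chi(x)e^{-2\pi ijx/p}=\chi(j)\sqrt p$, the coefficient $\hat g_\pm(j)$ is proportional to $1\pm\chi(j)$ for $j\ne0$. So the spectra meet only at $0$. We have $g_\pm(0)=\sqrt p$. Away from $0$, we have $0\le g_\pm\le2$ and $g_+g_-=0$.

For the second pair, on $\Z_n$, put $c_n(x)=1-\cos(2\pi x/n)$ and $\epsilon=c_n(1)\in[8n^{-2},20n^{-2}]$. Let
\[
d_n(\pm1)=\frac n{2\epsilon},\qquad d_n(0)=n\Bigl(1-\frac1\epsilon\Bigr),\qquad d_n=0\text{ elsewhere}.
\]
Then $d_n$ has mean one and $\hat d_n(\pm1)=0$, whereas $\spec c_n=\{0,\pm1\}$. Moreover
\begin{equation}\label{eq:cd}
0\le c_n\le2,\qquad|d_n|\le n^3/8,\qquad\int|d_n|c_n^2=\epsilon.
\end{equation}

We now build the template in three steps.

\emph{Fixing the value of $\rho$.} If $\lambda=4$, start with $(1,1,4\cdot1_{\{0\}})$ on $\Z_4$ and $O=\{0\}$. If $\lambda=\frac14$, start with $(d_6,1,c_6)$, substitute $(1,d_6,c_6)$ on $\{\pm1\}$, and let $O=\{\pm1\}^2$. In this case $|O|=\frac19$, and $\varphi=\psi=6$ and $\rho=\frac14$ on $O$. In both cases (1) holds apart from the bound on $|O|$. Also $\varphi\psi\rho=0$ off $O$, $|\varphi|,|\psi|\le6$ and $|\rho|\le4$.

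\emph{Shrinking $O$.} Choose $p>1/\eta$, substitute $(g_+,g_-,1)$ on $O$, and replace $O$ by $O\times\{0\}$. Now (1) holds. Off $O$ we have $\varphi\psi\rho=0$, $|\varphi|,|\psi|\le12$ and $|\rho|\le4$.

\emph{Reducing the integral off $O$.} The sets $E_1=\{\psi=0\}$ and $E_2=\{\varphi=0,\ \psi\ne0\}$ are disjoint from $O$, and $\rho=0$ outside $O\cup E_1\cup E_2$. Substitute $(c_n,1,d_n)$ on $E_1$, and then $(1,c_n,d_n)$ on $E_2\times\Z_n$. Replace $O$ by $O\times\Z_n^2$. Then (1) is preserved, and (2) and (3) follow from \eqref{eq:cd}, with $C_0=4\cdot12^2\cdot20$.

It remains to pass from the finite group $\prod_{i\le r}\Z_{q_i}$ to $\T^r$. Embed it as the points $(2\pi x_i/q_i)_i$, and extend each function to be constant on the boxes with sides $2\pi/q_i$ centered at these points. Joint laws and evenness are preserved. The Fourier coefficient of the extension at $j\in\Z^r$ is the original coefficient at $(j_i\bmod q_i)_i$ multiplied by
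\[
\prod_i\frac{\sin(\pi j_i/q_i)}{\pi j_i/q_i}.
\]
So each frequency in a resonance has $q_i\mid j_i$ for all $i$, and then the displayed factor forces $j=0$.
\end{proof}

\subsection{The Construction}
We need two auxiliary lemmas, both proved in Appendix \ref{app}. The first returns from a torus to the circle by widely separated dilations. This device is familiar from Riesz products and from \cite{Bou}.

\begin{lem}\label{lem:transfer}
Let $F(\theta,\xi)$ be a finite vector of bounded real even functions on $\T\times\T^s$, and let $h(\theta)$ be a finite vector of bounded real functions on $\T$. There are linear maps $T_j$, from bounded real even functions on $\T\times\T^s$ to real even trigonometric polynomials on $\T$, such that:
\begin{enumerate}
\item $T_j$ is positive, fixes constants, preserves integrals, and commutes with $\theta\mapsto\theta+\pi$;
\item $T_j$ maps triples without resonances to triples without resonances;
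\item $(h,T_jF)$ converges in law to $(h,F)$.
\end{enumerate}
\end{lem}

The second lemma lets us reach the law $\mu$ exactly. Reaching exact values through successive high-frequency corrections is an idea known from Aleksandrov's construction of inner functions \cite{Ale}. Let $W$ be the $L^1$-Wasserstein distance.

\begin{lem}\label{lem:law}
Let $\mu$ be a law on $(0,\infty)$ with finite mean $m$ that is not a point mass. Let $I$ be the interior of the convex hull of its support, and let $L_0,L_1,\dots$ be compact subsets of $I$. There are laws $\mu_k$ of mean $m$, compact intervals $K_k\subset I$, and numbers $\delta_k>0$ such that:
\begin{enumerate}
\item $\mu_0$ is the point mass at $m$, and $W(\mu_k,\mu)+\delta_k\to0$;
\item the interior of $K_k$ contains $L_k\cup\supp\mu_k$;
\item if $u:\T\to K_k$ is even, has mean $m$, and $W(\law u,\mu_k)<\delta_k$, then some even function $Y$ on $\T^2$ has law $\mu_{k+1}$ and satisfies $\int Y(\theta,\zeta)\,d\zeta=u(\theta)$ and $\|Y-u\|_1\le2^{1-k}m$.
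\end{enumerate}
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Constants $C$ may depend on $\mu$ but not on the stage of the construction. For a function $f$ of $\theta$ and possibly other variables, write $f^-(\theta,\cdot)=\frac12(f(\theta,\cdot)-f(\theta+\pi,\cdot))$. This is the part of $f$ with odd frequencies in $\theta$.

\medskip\noindent\emph{Step 1: parameters.}
Let $m$ and $I$ be as in Lemma \ref{lem:law}, and put $n_k=(k+3)^2$. If $\sup I=\infty$, set $\lambda=4$, $t_k=m$ and $\beta=1$. Otherwise $\inf I=0$. In that case set $\lambda=\frac14$ and $t_k=16^{-k}m/2$, and take $\beta>0$ so small that $2\beta\lambda^kn_k^3\le m/2$ for all $k\ge0$. In both cases
\begin{equation}\label{eq:par}
L_{k+1}:=[t_k,\ t_k+2\beta\lambda^kn_k^3]\subset I,\qquad t_k\lambda^{-k}\le4^{-k}m.
\end{equation}
Apply Lemma \ref{lem:law} with these sets and $L_0=\{m\}$. Then choose $0<\eta_k\le16^{-k}/2$ so that
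\begin{equation}\label{eq:eta}
2\eta_k\max K_{k+1}<\min\bigl\{16^{-k},\ \delta_{k+1},\ \dist(\supp\mu_{k+1},\R\setminus K_{k+1})\bigr\}.
\end{equation}

\medskip\noindent\emph{Step 2: the inductive statement.}
We construct real even trigonometric polynomials $a_k,b_k,u_k$, and decreasing sets $\Omega_k\subset\T$ invariant under $\theta\mapsto-\theta$ and $\theta\mapsto\theta+\pi$. Write
\[
a_k^\circ=a_k1_{\Omega_k^c},\qquad b_k^\circ=b_k1_{\Omega_k^c},\qquad D_k=(a_{k+1}^\circ-a_k^\circ)^2+(b_{k+1}^\circ-b_k^\circ)^2.
\]
For a fixed $\kappa\ne0$ we require:
\begin{itemize}
\item[(H1)] $a_k^-=0$, $b_k^-=b_k$, and $(a_k,b_k,u_k)$ has no resonance.
\item[(H2)] $u_k$ has mean $m$, takes values in $K_k$, and $W(\law u_k,\mu_k)<\delta_k$.
\item[(H3)] $|\Omega_k|<\eta_k$, $\ |u_k^-|<\beta\lambda^k$ on $\Omega_k$, and $\int_{\Omega_k}(a_k^2+b_k^2)<3\lambda^{-k}$.
\item[(H4)] $|\int u_ka_i^\circ b_i^\circ-\kappa|<|\kappa|/2$ for all $i\le k$.
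\end{itemize}
The passage from $k$ to $k+1$ will also satisfy
\begin{gather}
\|u_{k+1}-u_k\|_1\le C2^{-k},\qquad\int D_k\le C4^k,\qquad\int u_{k+1}D_k\le Cn_k^{-2},\label{eq:s1}\\
\int(u_{k+1}-u_k)D_i\le C4^{-k}\qquad(i<k).\label{eq:s2}
\end{gather}

Start with $a_0=1$, $b_0=\cos\theta$ and $u_0=m+\tau\cos3\theta$, where $\tau>0$ is small. Let $\Omega_0$ be a small symmetric, $\pi$-periodic neighborhood of $\{0,\pi\}$. Then (H1)--(H3) hold, and so does (H4) with
\[
\kappa=\int_{\Omega_0^c}u_0a_0b_0=-\tau\int_{\Omega_0}\cos\theta\cos3\theta<0.
\]

\medskip\noindent\emph{Step 3: the next stage on a larger torus.}
Assume that stage $k$ is complete. Take $(\varphi,\psi,\rho)$ and $O\subset\T^r$ from Lemma \ref{lem:temp}, with parameters $\lambda,n_k,\eta_{k+1}$. Take $Y$ from Lemma \ref{lem:law}(3), applied to $u_k$. For $(\theta,\xi,\zeta)\in\T\times\T^r\times\T$ define
\[
(\tilde a,\tilde b,\tilde u)=
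\begin{cases}
\bigl(a_k(\theta),\ b_k(\theta),\ Y(\theta,\zeta)+c\bigr),&\theta\notin\Omega_k,\\[2pt]
\bigl(a_k(\theta)\varphi(\xi),\ b_k(\theta)\psi(\xi),\ t_k+\beta\lambda^k|\rho(\xi)|+u_k^-(\theta)\rho(\xi)\bigr),&\theta\in\Omega_k,
\end{cases}
\]
where the constant $c$ is chosen so that $\int\tilde u=m$. Put $\tilde\Omega=\Omega_k\times O\times\T$. We check that $\tilde a,\tilde b,\tilde u,\tilde\Omega$ satisfy (H1)--(H4) for $k+1$, as well as \eqref{eq:s1} and \eqref{eq:s2}.

\emph{(H1).} The parities are clear. In a resonance, the frequencies of $\tilde a$ and $\tilde b$ have even and odd $\theta$-components respectively, and zero $\zeta$-components. The third frequency therefore lies in the spectrum of $\int\tilde u^-\,d\zeta$. This function equals $u_k^-$ for $\theta\notin\Omega_k$ and $u_k^-\rho$ for $\theta\in\Omega_k$. So $(\tilde a,\tilde b,\int\tilde u^-d\zeta)$ arises from $(a_k,b_k,u_k^-)$ by substituting the template on $\Omega_k$. By Lemma \ref{lem:sub} it has no resonance.

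\emph{(H2).} For $\theta\in\Omega_k$ we have
\begin{equation}\label{eq:range}
t_k\le\tilde u\le t_k+2\beta\lambda^k|\rho|,
\end{equation}
so there $\tilde u\in L_{k+1}\subset K_{k+1}$. The function $Y$ also takes values in $K_{k+1}$, and it has mean $m$. Hence $|c|$ and $\|\tilde u-Y\|_1$ are both at most $2\eta_k\max K_{k+1}$. By \eqref{eq:eta}, $\tilde u$ takes values in $K_{k+1}$ and $W(\law\tilde u,\mu_{k+1})<\delta_{k+1}$. We also obtain $|c|<16^{-k}$ and $\|\tilde u-u_k\|_1\le C2^{-k}$.

\emph{(H3).} This follows from (H3) for $k$ and Lemma \ref{lem:temp}(1), since $\tilde u^-=\lambda u_k^-$ on $\tilde\Omega$.

\emph{(H4).} For $i\le k$, the function $a_i^\circ b_i^\circ$ vanishes on $\Omega_k$ and changes sign under $\theta\mapsto\theta+\pi$. So
\[
\int\tilde u\,a_i^\circ b_i^\circ=\int(u_k+c)a_i^\circ b_i^\circ=\int u_ka_i^\circ b_i^\circ.
\]
The integral for $i=k+1$ equals the one for $i=k$ plus
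\[
\int_{\Omega_k\times O^c}\bigl(t_k+\beta\lambda^k|\rho|\bigr)\varphi\psi\,a_kb_k+\int_{\Omega_k\times O^c}\varphi\psi\rho\,u_k^-a_kb_k.
\]
The first term vanishes because $\int_{\Omega_k}a_kb_k=0$ by parity. The second vanishes because $\varphi\psi\rho=0$ off $O$.

\emph{The remaining estimates.} The counterpart of $D_k$ is $\tilde D=1_{\Omega_k\times O^c}(a_k^2\varphi^2+b_k^2\psi^2)$. By (H3), Lemma \ref{lem:temp}, \eqref{eq:range} and \eqref{eq:par},
\[
\int\tilde D\le3\cdot24^2\lambda^{-k}\le C4^k,\qquad
\int\tilde u\tilde D\le3\lambda^{-k}\bigl(24^2t_k+2\beta\lambda^kC_0n_k^{-2}\bigr)\le Cn_k^{-2}.
\]
For $i<k$, the function $D_i$ vanishes on $\Omega_{i+1}\supseteq\Omega_k$. Hence $\int(\tilde u-u_k)D_i=c\int D_i\le C4^{-k}$.

\medskip\noindent\emph{Step 4: back to the circle.}
Apply Lemma \ref{lem:transfer} with $F=(\tilde a,\tilde b,\tilde u,\tilde u^-,1_{\tilde\Omega})$, and with $h$ consisting of $a_i,b_i,u_i,1_{\Omega_i}$ for $i\le k$. For an index $j$ to be chosen, put
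\[
(a_{k+1},b_{k+1},u_{k+1})=T_j(\tilde a,\tilde b,\tilde u),\qquad
\Omega_{k+1}=\Omega_k\cap\{T_j1_{\tilde\Omega}>\tfrac12\}\cap\{|u_{k+1}^-|<\beta\lambda^{k+1}\}.
\]
Note that $u_{k+1}^-=T_j\tilde u^-$. For every $j$, these objects have the required symmetries and satisfy (H1), the mean and range conditions in (H2), and the pointwise bound in (H3).

The indicator of $\Omega_{k+1}$ is a fixed function of $(h,T_jF)$. Since $|\tilde u^-|<\beta\lambda^{k+1}$ on $\tilde\Omega$, this function is continuous at almost every value of $(h,F)$, where it equals $1_{\tilde\Omega}$. So the uniformly bounded vectors $(h,T_jF,1_{\Omega_{k+1}})$ converge in law to $(h,F,1_{\tilde\Omega})$ as $j\to\infty$.

Each remaining requirement bounds either a Wasserstein distance or the integral of a continuous function of this vector. There are finitely many of them, and those in (H2)--(H4) are strict. They therefore all hold for large $j$, if the constants in \eqref{eq:s1} and \eqref{eq:s2} are twice those found in Step 3. This completes the induction.

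\medskip\noindent\emph{Step 5: the limit.}
By \eqref{eq:s1}, $u_k$ converges in $L^1$ to an even function $u$. By (H2), $u$ has law $\mu$, so $1/u\in L^1$. Each $D_i$ is bounded, so \eqref{eq:s1} and \eqref{eq:s2} give
\[
\int uD_i\le Cn_i^{-2}+C\sum_{k>i}4^{-k}\le Cn_i^{-2}.
\]
Since $\sum_i1/n_i<\infty$, the functions $a_i^\circ$ and $b_i^\circ$ converge in $L^2(u)$, and hence in $L^1$, to real even functions $a$ and $b$. By (H3) and the Cauchy--Schwarz inequality, $\int_{\Omega_k}(|a_k|+|b_k|)\le C(\eta_k4^k)^{1/2}\to0$. Thus $a_k\to a$ and $b_k\to b$ in $L^1$.

A resonance of $(a,b,u)$ would be a resonance of $(a_k,b_k,u_k)$ for large $k$, so there is none. Letting $k\to\infty$ and then $i\to\infty$ in (H4) gives $|\int uab-\kappa|\le|\kappa|/2$. In particular $\int uab\ne0$.
\end{proof}

\section{Stationary Gaussian Fields of Finite Range}\label{sec:finite}

\subsection{Dimensions at Most Three}

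\begin{proof}[Proof of Theorem \ref{thm:finite}(1)]
We first recall the classical form of the density (cf.\ \cite{Roz}). By (L) at the origin, some trigonometric polynomial $q$ with $\hat q(0)=1$ is orthogonal in $L^2(w)$ to all $e_n$ with $n\ne0$. Thus $qw$ is constant, and the constant is nonzero because $q\ne0$ almost everywhere. So $w=1/P$ for a trigonometric polynomial $P\ge0$.

If $P$ has no zeros, \eqref{E} holds. This is always so for $d\le2$, since $P=O(|y|^2)$ in coordinates $y$ centered at a zero, and $1/P$ is integrable. Assume from now on that $d=3$ and that $P$ has zeros.

\emph{The zeros.} Suppose that the Hessian at a zero has rank at most one. In suitable linear coordinates the quadratic term is a multiple of $y_1^2$, and the cubic term is divisible by $y_1$ because $P\ge0$. Then $P\le C(y_1^2+y_2^4+y_3^4)$ near the zero, and $1/P$ is not integrable.

So we may assume that the Hessian is positive definite in $(y_1,y_2)$. By the implicit function theorem, the equations $\partial_1P=\partial_2P=0$ define an analytic curve parametrized by $y_3$. After straightening this curve, $P\asymp y_1^2+y_2^2+P(0,0,y_3)$. The last term is analytic, and by integrability it is not identically zero. Hence $P\asymp y_1^2+y_2^2+y_3^{2l}$ for some $l\ge1$. In particular there are finitely many zeros.

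Let $\Gamma$ be a union of short disjoint closed arcs of these curves, one centered at each zero. For small $r$ and all balls $B$ of radius $2r$,
\begin{equation}\label{eq:P}
P\ge c\,\dist(\cdot,\Gamma)^2,\qquad\int_B\frac1P\le Cr\log\frac1r.
\end{equation}
For the second bound, integrating in $(y_1,y_2)$ gives $O(1+|\log|y_3||)$, and $y_3$ ranges over an interval of length $O(r)$.

\emph{Verification of \eqref{eq:pars}.} Let $f=F\sqrt P$ and $g=G/\sqrt P$ have disjoint spectra, where $F,G\in L^2$. Let $M_r$ denote averaging over balls of radius $r$. The function $M_rf$ is bounded and has spectrum in $\spec f$. Approximating $g$ in $L^1$ by its Fej\'er means gives $\int(M_rf)\bar g=0$.

Since $P\ge0$ has bounded second derivatives, $\sqrt P$ is Lipschitz. Hence $|M_rf-\sqrt P\,M_rF|\le CrM_r|F|$, and
\[
\Bigl|\int(M_rF)\bar G\Bigr|\le C\|G\|_2\,I_r^{1/2},\qquad\text{where } I_r=\int\frac{r^2}{P}(M_r|F|)^2.
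\]
The left side tends to $|\int f\bar g|$ as $r\to0$. It therefore suffices to show that $\liminf_{r\to0}I_r=0$.

Let $F^*\in L^2$ be the Hardy--Littlewood maximal function of $F$. Where $\dist(\cdot,\Gamma)>r$, the integrand of $I_r$ is at most $C(F^*)^2$. It tends to zero almost everywhere, so this part of $I_r$ tends to zero.

Cover the remaining set by balls $B$ of radius $2r$, centered on $\Gamma$, with bounded overlap. On each of them $\sup_BM_r|F|\le C\inf_BF^*$. Each meets the shell $\Gamma_r=\{r/2<\dist(\cdot,\Gamma)\le r\}$ in measure at least $cr^3$. By \eqref{eq:P}, the remaining part of $I_r$ is at most
\[
C\log\frac1r\sum_Br^3\inf_B(F^*)^2\le C\log\frac1r\int_{\Gamma_r}(F^*)^2.
\]
For $r=2^{-k}$ the shells are disjoint, so the last integrals are summable in $k$. As $\sum_k1/k=\infty$, the right side tends to zero along a subsequence. Lemma \ref{lem:dual} and Theorem \ref{thm:gauss} now give (SIP).
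\end{proof}

\subsection{An Example in Dimension Four}

\begin{exa}\label{exa:four}\textbf{(A massless field with seven singular frequencies.)}
On $\T^4$ put $s_j=1-\cos\theta_j$ and $q_i=s_i+\sum_{j=1}^4s_j^2$. Let $Z_1=\{0\}$. For $i=2,3,4$, let $Z_i$ consist of the two points with $\theta_i=\pm2\pi/3$ and all other coordinates zero. Define
\[
P(\theta)=\prod_{i=1}^4\prod_{\omega\in Z_i}q_i(\theta-\omega).
\]
Then $w=1/P$ is a spectral density, and \eqref{eq:pars} fails for it. The details are in Appendix \ref{app}.
\end{exa}

\begin{proof}[Proof of Theorem \ref{thm:finite}(2)]
Regard $P$, and the functions violating \eqref{eq:pars}, as functions on $\T^d$. By Lemma \ref{lem:dual}, (DCP) fails. Since $X_i^*=\sum_n\hat P(n)X_{i+n}$, property (L) holds for the graph that joins distinct $i,j$ when $\hat P(i-j)\ne0$. This graph has finite degree.
\end{proof}

\appendix
\section{Deferred Proofs}\label{app}

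\subsection{Proofs from Section \ref{sec:sharp}}

\begin{proof}[Proof of Lemma \ref{lem:transfer}]
Let $\sigma_j$ be the Fej\'er mean of degree $j$ in each variable. For an even integer $N=N_j>3j$, put
\[
T_jf(\theta)=(\sigma_jf)(\theta,N\theta,\dots,N^s\theta).
\]
The map $p\mapsto\sum_{i=0}^sp_iN^i$ vanishes at no nonzero integer point of $[-3j,3j]^{s+1}$. So integrals are preserved, and any resonance of the images lifts to a resonance of the original functions. The other assertions in (1) follow from the positivity of the Fej\'er kernel and the evenness of $N$.

Let $N\to\infty$. The vector $(h(\theta),\theta,N\theta,\dots,N^s\theta)$ converges in law to $(h(\theta),\theta,\xi)$, as one sees by testing against a continuous function of $(h,\theta)$ times a character in $\xi$ and using the Riemann--Lebesgue lemma. So for fixed $j$ we can choose $N_j$ such that the laws of $(h,T_jF)$ and $(h,\sigma_jF)$ are within Prokhorov distance $1/j$. Since $\sigma_jF\to F$ in $L^1$, (3) follows.
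\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:law}]
Call $(U,Y)$ a martingale pair if $\E[Y\mid U]=U$. For a law $\sigma$ of mean $m$, put $\Phi_\sigma(t)=\int(x-t)_+\,d\sigma(x)$. Then $\Phi_\sigma(t)\ge(m-t)_+$, with strict inequality exactly on the interior of the convex hull of $\supp\sigma$. Also $|\Phi_\sigma-\Phi_{\sigma'}|\le W(\sigma,\sigma')$. Strassen's theorem \cite{Str} states that if $\sigma,\sigma'$ have the same mean and $\Phi_\sigma\le\Phi_{\sigma'}$, then they are the marginals of a martingale pair.

First, there are numbers $\gamma_k\downarrow0$ such that every martingale pair whose marginals are within $2\gamma_k$ of $\mu$ has $\E|Y-U|\le2^{1-k}m$. To see this, take a sequence of pairs whose marginals tend to $\mu$ in $W$, and let $f(x)=\sqrt{1+x^2}$. Then
\[
\E\bigl[f(Y)-f(U)-f'(U)(Y-U)\bigr]=\E f(Y)-\E f(U)\to0.
\]
By strict convexity and tightness, $Y-U\to0$ in probability. By uniform integrability, it tends to zero in $L^1$.

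Next let $Z$ have law $\mu$, and let $\sigma_j$ be the law of $(1-\frac1j)\E[Z\mid\min(Z,j)]+\frac mj$. It has mean $m$ and compact support in $I$, and $W(\sigma_j,\mu)\to0$. By Jensen's inequality,
\[
\Phi_{\sigma_j}(t)\le\bigl(1-\tfrac1j\bigr)\Phi_\mu(t)+\tfrac1j(m-t)_+<\Phi_\mu(t)\qquad(t\in I).
\]
Put $\mu_0=\sigma_1$. Given $\mu_k$ among the $\sigma_j$, choose $K_k$ as in (2). Choose $0<\delta_k\le\gamma_k$ with $\Phi_{\mu_k}+2\delta_k\le\Phi_\mu$ on $K_k$. Then choose $\mu_{k+1}$ among the $\sigma_j$ with $W(\mu_{k+1},\mu)<\min(\delta_k,\gamma_{k+1})$. This gives (1) and (2).

Let $u$ be as in (3). On $K_k$ we have $\Phi_{\law u}\le\Phi_\mu-\delta_k\le\Phi_{\mu_{k+1}}$. Off $K_k$ we have $\Phi_{\law u}(t)=(m-t)_+\le\Phi_{\mu_{k+1}}(t)$. Take a martingale pair from Strassen's theorem, and let $Q(x,\cdot)$ be the conditional quantile function of its second variable given that the first equals $x$. Set $Y(\theta,\zeta)=Q(u(\theta),|\zeta|/\pi)$ for $|\zeta|<\pi$. This function is even and has the required law and conditional mean. The bound on $\|Y-u\|_1$ is trivial for $k=0$, and follows from the choice of $\gamma_k$ for $k\ge1$.
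\end{proof}

\subsection{Proofs from Section \ref{sec:finite}}

\begin{proof}[Details of Example \ref{exa:four}]
The polynomial $P$ is even. For $\omega\in Z_i$ we have $P(\theta)\le Cq_i(\theta-\omega)$ everywhere, and the two sides are comparable near $\omega$. There are no other zeros. The function $(x^2+|y|^4)^{-1}$ is locally integrable on $\R\times\R^3$, so $1/P\in L^1$.

We construct $f$ and $g$ as chains whose pairings telescope, in the manner of the tridiagonal example of Larson and Wogen \cite{LW}.

\emph{Boxes and cutoffs.} Let $\ell_k=100(3/2)^k$. Choose an interval of integers $J_k\subset[\ell_k,1.1\ell_k]$ whose cardinality is a multiple of $3$ and at least $\ell_k/20$. The intervals $J_k^+=[0.9\ell_k,1.2\ell_k]$ are disjoint. Let $i(0),i(1),\dots$ repeat the pattern $1,2,1,3,1,4$. Put $Q_0=J_0^4$, and obtain $Q_{k+1}$ from $Q_k$ by replacing its $i(k)$th factor with $J_{k+1}$. Every factor of $Q_k$ is some $J_l$ with $k-6\le l\le k$.

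Let $\beta_k:\Z^4\to[0,1]$ be a product of four rescaled smooth cutoffs. In a coordinate $j\ne i(k)$, where $Q_k$ has the factor $J_l$, the cutoff equals $1$ on $J_l$ and is supported in $J_l^+$. In the coordinate $i(k)$ it equals $1$ on $[0,\ell_k^2]$ and is supported in $[-\ell_k^2,2\ell_k^2]$. Then $\beta_k=1$ on $Q_k\cup Q_{k+1}$. It vanishes on every other $Q_l$, because $i(k\pm1)\ne i(k)$. Its support has $O(\ell_k^5)$ points, and the discrete derivatives $\nabla_{i(k)}\beta_k$ and $\nabla_j^2\beta_k$ are $O(\ell_k^{-2})$.

\emph{The chains.} For even $k$ put $\chi_k=1$. For odd $k$ put $\chi_k(n)=\sqrt2\cos(2\pi n_{i(k)}/3)$, so that $\chi_k^2=1+\chi_k/\sqrt2$. Let $t_0=1$ and $t_{k+1}=(-1)^{k+1}t_k/\sqrt2$. Let $m_k$ be the uniform probability vector on $Q_k$ for $k\ge1$, and let $m_0=0$. Define trigonometric polynomials by
\[
\hat f_k=t_k^{-1}\chi_k(m_{k+1}-m_k),\qquad\hat g_k=t_k\chi_k\beta_k.
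\]

\emph{Convergence.} Write $i=i(k)$. Multiplying the coefficients of a function by $\chi_k$ produces a fixed linear combination of its translates by the points of $Z_i$. Hence
\[
\int P|g_k|^2\le Ct_k^2\Bigl(\|\nabla_i\beta_k\|_2^2+\sum_j\|\nabla_j^2\beta_k\|_2^2\Bigr)\le Ct_k^2\ell_k\le C(3/4)^k.
\]
For $k\ge1$, let $\hat h=m_{k+1}-m_k$. The function $h$ is a difference of products of normalized Dirichlet kernels, so $|h|\le C/\ell_k$ outside a fixed small neighborhood of $0$. Moreover, $\hat h$ sums to zero on each line in direction $i$. It is thus the $i$th discrete derivative of a function of size $O(\ell_k^{-3})$ supported on $O(\ell_k^4)$ points, so $\int|h|^2/s_i\le C\ell_k^{-2}$. Together these bounds give $\int|h(\theta-\omega)|^2/P(\theta)\le C\ell_k^{-2}$ for $\omega\in Z_i$. Therefore
\[
\int|f_k|^2/P\le Ct_k^{-2}\ell_k^{-2}\le C(8/9)^k.
\]
So $f=\sum_kf_k$ converges in $L^2(1/P)$, and $g=\sum_kg_k$ converges in $L^2(P)$.

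\emph{Disjoint spectra.} The coefficients $\hat f$ vanish outside $\bigcup_{k\ge0}Q_{k+1}$. On $Q_{k+1}$, with $r=t_{k+1}/t_k$,
\[
|Q_{k+1}|\,\hat f\hat g=\Bigl(\frac{\chi_k}{t_k}-\frac{\chi_{k+1}}{t_{k+1}}\Bigr)(t_k\chi_k+t_{k+1}\chi_{k+1})=\chi_k^2-\chi_{k+1}^2+(r-r^{-1})\chi_k\chi_{k+1}.
\]
This is zero, because $r-r^{-1}=(-1)^k/\sqrt2$.

\emph{The pairing.} On every box $Q_l$, the function $\chi_k^2$ has mean $1$ and $\chi_k\chi_{k+1}$ has mean $0$. So $\int f_j\bar g_k=0$ for $j\ne k$, and $\int f_k\bar g_k=1-1=0$ for $k\ge1$. Since $m_0=0$, we have $\int f_0\bar g_0=1$. Hence $\int f\bar g=1$, and \eqref{eq:pars} fails.
\end{proof}

\end{document}
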